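\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\po}{\mathbb{P}}
\newcommand{\qo}{\mathbb{Q}}
\newcommand{\uhr}{\restriction}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\cf}{cf}

\title{Maximal wide Aronszajn trees without large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every infinite regular cardinal $\mu$ we force, over a model of GCH and preserving all cofinalities, a wide $\mu^+$-Aronszajn tree that contains an isomorphic copy of every wide $\mu^+$-Aronszajn tree. Ben-Neria, Kivim\"aki, Magidor and V\"a\"an\"anen obtained such a tree from a weakly compact cardinal, and conjectured that this cardinal is needed. We also show that, unless the Singular Cardinal Hypothesis fails, no other regular uncountable cardinal can carry such a tree.
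\end{abstract}

\section{Introduction}

This paper concerns the existence of a largest tree among the \emph{wide $\kappa$-Aronszajn trees}, the trees of size and height $\kappa$ that have no chain of size $\kappa$. An \emph{embedding} of $S$ into $T$ is a map $f$ such that $x\le_S y$ if and only if $f(x)\le_T f(y)$. A wide $\kappa$-Aronszajn tree is \emph{maximal} if all wide $\kappa$-Aronszajn trees embed into it.

The problem goes back to Mekler and V\"a\"an\"anen \cite{MV}, who used trees as clocks in transfinite games and compared them by maps that only preserve the strict order. Even in that weaker sense, the first answers were negative. By a theorem of Kurepa \cite{Kur}, the tree of ascending sequences in $T$ admits no such map into $T$, so there is no maximal tree when $\kappa^{<\kappa}=\kappa$. D\v{z}amonja and Shelah \cite{DS} proved that there is none at $\aleph_1$ under $\mathrm{MA}_{\aleph_1}$.

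A positive answer was found by Ben-Neria, Kivim\"aki, Magidor and V\"a\"an\"anen \cite{BKMV}. Given a weakly compact $\kappa$ and a regular uncountable $\mu<\kappa$, they force $\kappa=\mu^+$ together with a maximal wide $\kappa$-Aronszajn tree. Kivim\"aki \cite{Kiv} did the same for $\mu=\omega$. The first problem in \cite{BKMV} asks whether the weakly compact cardinal is needed, and conjectures that it is. For $\mu=\omega$, the opposite is conjectured in \cite{Kiv}. Our main result removes the large cardinal for every $\mu$.

\begin{theorem}\label{main}
Let $\mu$ be an infinite regular cardinal such that $\mu^{<\mu}=\mu$, $2^\mu=\mu^+$ and $2^{\mu^+}=\mu^{++}$. There is a set forcing which preserves all cofinalities, adds no sequences of length $<\mu$, and forces that $2^\mu=\mu^{++}$ and that there is a maximal wide $\mu^+$-Aronszajn tree.
\end{theorem}

In particular, the existence of a maximal wide $\aleph_1$-Aronszajn tree is equiconsistent with ZFC, and so is the existence of a maximal wide $\aleph_2$-Aronszajn tree together with CH. The next theorem shows that no other regular cardinal can be reached without large cardinals. It also gives a partial answer to the question about successors of singular cardinals left open in \cite{BKMV,Kiv}.

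\begin{theorem}\label{range}
Suppose that $\kappa$ is regular and uncountable, and that $T$ is a maximal wide $\kappa$-Aronszajn tree. Then $\kappa=\mu^+$ for some $\mu$. If $\mu$ is singular, then the Singular Cardinal Hypothesis fails at $\mu$, and some wide $\kappa$-Aronszajn tree has no level-preserving embedding into $T$.
\end{theorem}

Theorem~\ref{main} uses the notion of maximality in the main theorem of \cite{BKMV}. The embeddings constructed in \cite{BKMV,Kiv} also preserve levels, and in \cite{Kiv} this is part of the statement. Ours do not, and the proof makes use of that freedom. We do not know whether level-preserving embeddings can be had without large cardinals.

\subsection*{An outline of the paper}
Section~\ref{prelim} prepares the ground model. The tree $T$ is added in Section~\ref{tree}, and the iteration that embeds other trees into it is defined in Section~\ref{poset}. Section~\ref{proper} shows that the iteration is strongly proper. Section~\ref{branches} shows that $T$ gets no cofinal branch, and completes the proof of Theorem~\ref{main}. Theorem~\ref{range} is proved in Section~\ref{other}.

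\subsection*{Our methodology}
The general scheme comes from \cite{BKMV}. One adds a very generic tree $T$, and then embeddings with side conditions, sending a node $s$ to a node that lies beyond a model containing $s$. Exit nodes, and amalgamation along an increasing sequence of models, are also taken from there. Our side conditions resemble Baumgartner's forcing for a club \cite{Bau}. The use of a square sequence to control intersections of models follows Mitchell \cite{Mit}.

In \cite{BKMV}, as in \cite{LS}, weak compactness ensures that the part of the generic filter inside a model does not decide the branch below an exit node. This is not available to us. A tree may have an ascent path, and embedding it into $T$ adds a cofinal branch to a reduced power of $T$. So a tree that has been embedded may acquire a branch at a later stage, and pass it on to $T$.

Our remedy is to add the unavoidable branches in advance. Before embedding $S$, we embed $\kappa$ times a fixed ground model forest $A$ with an ascent path. We go on to embed $S$ only if it still has no cofinal branch. We then show that any later branch of $S$ is computed from fewer than $\mu$ generic branches of $T$. If none of these is indispensable, the copies of $A$ have already given $S$ a branch. If one is indispensable, it leads to a similar configuration of smaller rank.

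\section{Preliminaries}\label{prelim}

Until Section~\ref{other}, $\mu$ is as in Theorem~\ref{main} and $\kappa=\mu^+$. A set is \emph{small} if its size is less than $\mu$. Products of forests have full support, and tuples are compared coordinatewise. When we force with such a product, higher tuples are stronger.

\subsubsection*{Trees: Preliminaries}
A \emph{forest} is a partial order in which the set $b_x$ of predecessors of each node $x$ is well-ordered. A \emph{cofinal branch} is a downward closed chain of size $\kappa$. We call a forest $S$ \emph{normal} if:
\begin{itemize}[nosep]
\item its universe is $\kappa$, and $x<_Sy$ implies $x<y$;
\item it has at most $\mu$ minimal nodes, and each node has at most $\mu$ immediate successors;
\item a node of limit height is determined by its predecessors.
\end{itemize}
In a normal forest, two nodes with a common lower bound have a meet.

\begin{lemma}\label{normal}
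A forest of size $\kappa$ with no cofinal branch embeds into a normal forest with one minimal node and no cofinal branch.
\end{lemma}
\begin{proof}
Assign distinct sequences $r_x\in{}^\mu2$ to the nodes. Send $x$ to the concatenation of the $r_y$, for $y$ below or equal to $x$, in increasing order. The initial segments of these sequences form a tree of size $\kappa$ with no cofinal branch. Enumerate it in type $\kappa$, listing each node after its predecessors.
\end{proof}

Let $S$ be normal. Put $\sigma(x)=\sup\{y+1:y<_Sx\}$. For $\alpha\le x$, the \emph{exit node} $e(x,\alpha)$ is the least $y\le_Sx$ with $y\ge\alpha$. Note that $\sigma(e(x,\alpha))\le\alpha$.

A pair $(X,\Sigma)$ of subsets of $\kappa$ is \emph{closed} if $X$ is closed under meets, $\sigma[X]\subseteq\Sigma$, and $e(x,\alpha)\in X$ whenever $x\in X$, $\alpha\in\Sigma$ and $\alpha\le x$. We refer to the elements of $\Sigma$ as \emph{points}. Two small sets generate a small closed pair. To see this when $\mu=\omega$, first close $X$ under meets; adding nodes below nodes of $X$ preserves this. Each point then produces finitely many nodes and finitely many smaller points, so K\H{o}nig's Lemma applies.

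For $s\in X$, let $s^-$ be the least node $\le_Ss$ that is above all of $X\cap b_s$. If $(X,\Sigma)$ is closed, then
\begin{equation}\label{gap}
\Sigma\cap[\sigma(s^-),\sigma(s))=\emptyset,\quad\text{and for $a\in X$,}\quad a\ge_Ss^-\ \Rightarrow\ a\ge_Ss .
\end{equation}

\subsubsection*{Ascent paths: Preliminaries}
Ascent paths modulo the cofinite filter are studied in \cite{BR}. We only need the following easy instance.

\begin{lemma}\label{ground}
There is a forcing that adds no $\mu$-sequences, preserves cofinalities and the hypotheses of Theorem~\ref{main}, and forces $\square_\kappa$ together with the following. There is a normal forest $A$ with no cofinal branch, with minimal nodes $o_i$ $(i<\mu)$ and distinct nodes $a^i_\alpha>_Ao_i$ $(\alpha<\kappa)$, such that whenever $\alpha<\alpha'$ we have $a^i_\alpha<_Aa^i_{\alpha'}$ for all but finitely many $i$.
\end{lemma}
\begin{proof}
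First add $\square_\kappa$ by Jensen's poset, which has size $\kappa^+$ and adds no $\kappa$-sequences. Then force, by end-extension, with sequences $\la<_i:i<\mu\ra$ of forest orders on an ordinal $\alpha+1<\kappa$. We require that each $<_i$ is contained in $\in$, that the set of $<_i$-predecessors of each $\gamma$ is closed in $\gamma$, and that any $\gamma<\gamma'$ satisfy $\gamma<_i\gamma'$ for all but finitely many $i$.

This poset has size $\kappa$ and is $\kappa$-strategically closed. The good player keeps her top points in a chain for every $<_i$. At a successor move she adds one point. In $<_i$ she puts it directly above the opponent's top point if that is $\ge_i$ her previous one, and directly above her previous one otherwise. At a limit move she adds the supremum, above the union of her chain.

Suppose $\dot b$ is forced to be a cofinal branch of $<_i$. Play $\omega$ rounds, in each of which the opponent puts a new point into $\dot b$, above the earlier top points and below his own. Make the limit move, but leave the supremum $\alpha$ minimal in $<_i$. By the closure requirement, $\dot b$ has no point above $\alpha$, a contradiction.

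Finally apply Lemma~\ref{normal} to each generic $(\kappa,<_i)$, and let $A$ be the disjoint union of the results.
\end{proof}

From now on $V$ is this extension.

\subsubsection*{Models: Preliminaries}
Fix a $\square_\kappa$-sequence $\vec C$ and surjections $\psi_\zeta:\kappa\to\zeta$ for $0<\zeta<\kappa^+$, with the convention $\psi_0[d]=\emptyset$. Fix a book-keeping function $\Psi:\kappa^+\to H_{\kappa^+}$ that takes each value at unboundedly many multiples of $\kappa$.

A model $M\prec H_{\kappa^{++}}$ is \emph{suitable} if it has size $\mu$, is closed under small sequences, contains $\mu,A,\vec C,\vec\psi,\Psi$, and $\delta_M=M\cap\kappa$ is an ordinal. Then $\cf(\delta_M)=\mu$, and $M\cap\zeta=\psi_\zeta[\delta_M]$ for $\zeta\in M\cap\kappa^+$.

Let $\mathcal A_\gamma$ be the family of proper initial segments of the sets $N\cap\kappa^+$, where $N\prec(H_{\kappa^+},\in,\vec C,\vec\psi)$, $|N|=\mu$ and $N\cap\kappa=\gamma$.

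\begin{lemma}\label{square}
If $M$ is suitable, $\gamma<\delta_M$, $a\in\mathcal A_\gamma$ and $a\subseteq\tau\in M\cap\kappa^+$, then $a\cap M\in\mathcal A_\gamma\cap M$.
\end{lemma}
\begin{proof}
Let $N$ witness $a\in\mathcal A_\gamma$. For $\zeta\in a\cap M$ we have $a\cap\zeta=\psi_\zeta[\gamma]\in M$. So $a\cap M$ is an initial segment of $a$, and it belongs to $M$ if it has a small cofinal subset.

Otherwise $\lambda=\sup(a\cap M)$ has cofinality $\mu$. Let $K$ be $M$ or $N$. If $\lambda\in K$, then $C_\lambda$ has order type less than $K\cap\kappa$. If not, then $\lambda'=\min(K\cap\kappa^+\setminus\lambda)$ has cofinality $\kappa$, and $C_\lambda=C_{\lambda'}\cap\lambda$ has order type exactly $K\cap\kappa$. In both cases $C_\lambda\subseteq K$. Taking $K=N$, the order type is at most $\gamma$. Taking $K=M$, it follows that $\lambda\in M$. Hence $a\cap M=\bigcup_{\zeta\in C_\lambda}\psi_\zeta[\gamma]\in M$.
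\end{proof}

\section{Building the wide tree $T$}\label{tree}

The nodes of $T$ are the pairs $t=(\beta_t,d_t)$ with $\beta_t<d_t<\kappa$. We call $\beta_t$ the \emph{width} and $d_t$ the \emph{position} of $t$. The order is added by a variant of Tennenbaum's forcing \cite{Ten}.

\begin{definition}
A condition in $\po_0$ is a small set of nodes with a forest order in which $u<t$ implies $d_u<\beta_t$. A condition extends another if it contains it as an induced suborder. We write $T$ for the generic forest, and $T|\beta$ for the set of nodes of position less than $\beta$.
\end{definition}

Nodes of equal width are incomparable. Call $t$ a \emph{limit node} if $\cf(\beta_t)=\mu$. By inserting a new node immediately below $t$, we see that the following are forced.
\begin{enumerate}[label=(T\arabic*),nosep]
\item If $t$ is a limit node, then the positions in $b_t$ are cofinal in $\beta_t$. For every $u\not\ge_Tt$, a final segment of $b_t$ contains no node $\le_Tu$.
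\item If $\cf(\delta)=\mu$ and $\delta<\beta_t$, then $b_t\not\subseteq T|\delta$.
\end{enumerate}
A condition is \emph{tidy} if each of its limit nodes $t$ has in it an immediate predecessor $t^\circ$, such that all its nodes above $t^\circ$ are $\ge t$. Any condition becomes tidy after inserting new nodes of successor width.

\section{The embedding poset}\label{poset}

A \emph{candidate} of length $\tau<\kappa^+$ is a sequence $p=(p_T,\la p(\zeta):\zeta<\tau\ra)$ with $p_T\in\po_0$ and $p(\zeta)=(f^p_\zeta,\phi^p_\zeta)$, such that:
\begin{itemize}[nosep]
\item $f^p_\zeta$ is a set of pairs $(s,t)$ where $t$ is a node and $s<d_t$, and $\phi^p_\zeta$ is a set of pairs $(\alpha,\beta)$ where $\alpha\le\beta<\kappa$;
\item $\bigcup_\zeta\{\zeta\}\times f^p_\zeta$ is small;
\item $\bigcup_\zeta\{\zeta\}\times\phi^p_\zeta$ is the union of a small set and a small family of sets $a\times\{(\gamma,\gamma)\}$ with $a\in\mathcal A_\gamma$.
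\end{itemize}
We ignore empty coordinates. A candidate \emph{contains} $p$ if its first part extends $p_T$ and it includes each $f^p_\zeta$ and $\phi^p_\zeta$.

The \emph{cut} $p|d$ keeps the nodes of position $<d$, the pairs $(s,t)$ with $d_t<d$, and the pairs $(\alpha,\beta)$ with $\beta<d$. For suitable $M\ni\tau$, the \emph{trace} $[p]_M$ is obtained from $p|\delta_M$ by emptying the coordinates outside $M$. By Lemma~\ref{square}, $[p]_M$ is a candidate in $M$. We say that $p$ is \emph{marked at $(\zeta,d)$} if $(d,d)\in\phi^p_\eta$ for all $\eta\in\psi_\zeta[d]$.

By recursion on $\zeta<\kappa^+$ we define a poset $\po_\zeta$, with generic filter $G_\zeta$, and then a name $\dot S_\zeta$, sets $E^\alpha_\zeta$ and a name $\dot\qo_\zeta$.

\medskip\noindent\textbf{The poset $\po_\zeta$.} It consists of the candidates $p$ of length $\zeta$ such that for all $\eta<\zeta$, $p\uhr\eta\in\po_\eta$ and $p\uhr\eta\Vdash p(\eta)\in\dot\qo_\eta$. We put $k\le p$ if $k$ contains $p$.

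\medskip\noindent\textbf{The forest $S_\zeta$.} Suppose that $\zeta=\xi+\kappa$, that $\xi$ is a multiple of $\kappa$, and that $\Psi(\xi)$ is a $\po_\xi$-name whose value is a normal forest \emph{with no cofinal branch in $V[G_\zeta]$}. Then $S_\zeta$ is that forest. In every other case $S_\zeta=A$.

\medskip\noindent\textbf{The sets $E^\alpha_\zeta$.} A suitable model is \emph{$\zeta$-suitable} if it contains $\zeta$, $\po_\zeta$, and the sequence of all objects defined at earlier stages. For $\alpha<\kappa$, let $E^\alpha_\zeta$ be the set of $\delta_M$ for $\zeta$-suitable $M$ that contain $\dot S_\zeta$ and every $E^\rho_\zeta$, $\rho<\alpha$. These sets are unbounded, they decrease with $\alpha$, and $\min E^\alpha_\zeta\ge\alpha$.

In $V[G_\zeta]$, let $D_\zeta$ be the set of $d$ such that some condition in $G_\zeta$ is marked at $(\zeta,d)$. Put $D^\alpha_\zeta=D_\zeta\cap E^\alpha_\zeta$.

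\begin{definition}[$\qo_\zeta$]
In $V[G_\zeta]$, the poset $\qo_\zeta$ consists of the pairs $(f,\phi)$ of small functions satisfying the following, ordered by reverse inclusion.
\begin{enumerate}[label=(Q\arabic*),nosep]
\item $(\dom f,\dom\phi)$ is a closed pair in $S_\zeta$.
\item $\phi$ is strictly increasing, and $\phi(\alpha)\in D^\alpha_\zeta$.
\item $f$ is an embedding of its domain into $T$, the map $x\mapsto d_{f(x)}$ is injective, and $x<d_{f(x)}\in D^0_\zeta$.
\item $\beta_{f(x)}=\phi(\sigma(x))$, and if $x<\alpha\in\dom\phi$ then $d_{f(x)}<\phi(\alpha)$.
\end{enumerate}
We write $f_\zeta$ and $\phi_\zeta$ for the generic functions.
\end{definition}

All images are limit nodes. A cut of a condition in $\qo_\zeta$ is again a condition. If $\gamma$ is a fixed point of $\phi$, then
\begin{equation}\label{fixed}
x<\gamma\iff d_{f(x)}<\gamma,\qquad\qquad\alpha<\gamma\iff\phi(\alpha)<\gamma .
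\end{equation}
In particular, no image has position $\gamma$. A pair $(s,t)\in f$ is an \emph{exit pair} from the fixed point $\gamma$ if $\sigma(s)\le\gamma\le s$. Computing $s^-$ in $\dom f$, this is equivalent to $\sigma(s^-)<\gamma\le s$.

\begin{definition}
A condition $p$ is \emph{prepared} if $p_T$ is tidy and the following hold for each $(s,t)\in f^p_\zeta$.
\begin{itemize}[nosep]
\item $t\in p_T$, and $p$ is marked at $(\zeta,d_t)$.
\item $p\uhr\zeta$ decides the minimal node $\le_{S_\zeta}s$. For each $a<_{S_\zeta}s$ in $\dom f^p_\zeta$, it decides the immediate successor of $a$ that is $\le_{S_\zeta}s$.
\end{itemize}
\end{definition}

For such $p$, the order on $\dom f^p_\zeta$, and hence each $\sigma(s^-)$, can be read off from $p_T$.

\begin{lemma}\label{basic}
Let $\xi\le\tau<\kappa^+$.
\begin{enumerate}[nosep]
\item $\po_\tau$ has size $\kappa$ and is closed under unions of small decreasing sequences.
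\item If $p\in\po_\tau$ and $k\le p\uhr\xi$ in $\po_\xi$, then $k\cup p\in\po_\tau$, and it is prepared if $k$ and $p$ are. Thus $\po_\xi$ is a regular suborder of $\po_\tau$, and $\po_{\xi+1}$ is dense in $\po_\xi*\dot\qo_\xi$.
\item The prepared conditions are dense.
\item If $M$ is $\tau$-suitable, each $w\in\po_\tau\cap M$ has an extension marked at $(\tau,\delta_M)$.
\item $\po=\bigcup_{\tau<\kappa^+}\po_\tau$ is $\kappa^+$-c.c.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two items follow from the definitions. For (3), the demands made at $\zeta$ are met by extending $p\uhr\zeta$. If $\mu>\omega$, meet all demands in $\omega$ rounds. If $\mu=\omega$, use induction on the largest $\zeta$ with $f^p_\zeta\ne\emptyset$. In both cases, make $p_T$ tidy at the end.

For (4), add $(\delta,\delta)$, where $\delta=\delta_M$, at every $\zeta\in M\cap\tau$. This gives a candidate because $M\cap\tau\in\mathcal A_\delta$. Its restriction to such a $\zeta$ is marked at $(\zeta,\delta)$, we have $\delta\in E^\delta_\zeta$, and $w(\zeta)$ lies below $\delta$. By induction on $\zeta$ it is a condition.

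For (5), supports have size at most $\mu$ and $\kappa^\mu=\kappa$. So among $\kappa^+$ conditions there are two that agree below some $\xi$ and have disjoint supports from $\xi$ on. Their union is a condition.
\end{proof}

By (4), each $D^\alpha_\zeta$ is forced to be unbounded.

\section{Strong properness}\label{proper}

Say that a condition $p$ and a candidate $r$ \emph{jointly force} a statement \emph{at $\eta$} if it is forced by every condition in $\po_\eta$ that contains both $p\uhr\eta$ and $r\uhr\eta$.

\begin{definition}
Let $M$ be $\tau$-suitable, and let $p\in\po_\tau$ be prepared and marked at $(\tau,\delta_M)$. A \emph{reduct} of $p$ in $M$ is a condition $w\in\po_\tau\cap M$ containing $[p]_M$ with the following property. Whenever $\eta\in M\cap\tau$ and $(s,t)\in f^p_\eta$ is an exit pair from $\delta_M$, the conditions $p$ and $w$ jointly force at $\eta$ that $f^w_\eta(s^-)$ is defined and $f^w_\eta(s^-)\ge_Tt^\circ$. Here $s^-$ and $t^\circ$ are computed in $p$.
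\end{definition}

Any extension of a reduct inside $M$ is a reduct.

\begin{proposition}\label{amalg}
For $M$ and $p$ as above, $p$ has a reduct in $M$, and every reduct is compatible with $p$.
\end{proposition}

The proof is by induction on $\tau$. We first prove two lemmas, each of which assumes the proposition only for the same $\tau$.

\begin{lemma}\label{generic}
Let $M$ be $\tau$-suitable and $\delta=\delta_M$. Let $\bar t=\la t_j:j\in I\ra$ be a small sequence of distinct limit nodes with $\beta_{t_j}\le\delta\le d_{t_j}$.
\begin{enumerate}[nosep]
\item A reduct $w$ of $p$ forces every statement with parameters in $M$ that $p$ and $w$ jointly force at $\tau$.
\item Suppose that the $t_j$ belong to $p_T$, but not to $\rng f^p_\eta$ for any $\eta\in M$. If $w$ is a reduct of $p$ and $t_j^\circ\le u_j$ in $w_T$, where $u_j\in T|\beta_{t_j}$, then some common extension of $p$ and $w$ forces $\bar u<_T\bar t$.
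\item If $\delta\in D_\tau$, then $G_\tau\cap M$ is $V$-generic for $\po_\tau\cap M$, and $M[G_\tau]\cap\kappa=\delta$. If moreover no $t_j$ belongs to $\rng f_\eta$ for any $\eta\in M\cap\tau$, then $\{\bar u:\bar u<_T\bar t\}$ is generic over $V[G_\tau\cap M]$ for $\prod_jT|\beta_{t_j}$.
\end{enumerate}
The last hypothesis holds whenever all $d_{t_j}$ are in $D_\tau$.
\end{lemma}
\begin{proof}
(1) Otherwise some $w'\le w$ in $M$ forces the negation. But $w'$ is a reduct, and so is compatible with $p$.

(2) Extend $w_T$ by a new leaf $u'_j$ above each $u_j$, of successor width and of position below $\beta_{t_j}$. Extend $p_T$ by inserting $u'_j$ between $t_j^\circ$ and $t_j$. Since $p_T$ is tidy, the two orders agree on their common nodes. The new $p$ is prepared, and $t^\circ$ has changed only when $t$ is some $t_j$. So the new $w$ is a reduct of the new $p$, and they are compatible.

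(3) Given a dense subset of $\po_\tau\cap M$ and a prepared marked $p$, extend a reduct of $p$ into the dense set and amalgamate. For the second assertion, let $p$ force the hypothesis, and take a $\po_\tau\cap M$-name for a dense subset of the product. Extend a reduct to force that some $\bar u\ge\bar t^\circ$ is in this set, and apply (2).

Finally, if $d_{t_j}\in D_\tau$, then $d_{t_j}$ is a fixed point of $\phi_\eta$ for all $\eta\in\psi_\tau[\delta]\subseteq\psi_\tau[d_{t_j}]$. Now use \eqref{fixed}.
\end{proof}

Suppose $p$ is prepared and marked at $(\tau+1,\delta)$, that $M$ is $(\tau+1)$-suitable with $\delta_M=\delta$, and that $(s,t)\in f^p_\tau$ is an exit pair from $\delta$. Then $s^-$ is either decided by $p\uhr\tau$, as a minimal node or as an immediate successor of a node in $M$, or it is the limit of a small chain in $M$. By (3) and normality,
\begin{equation}\label{name}
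p\uhr\tau\Vdash s^-=\dot x<\delta\qquad\text{for some $\po_\tau$-name $\dot x\in M$.}
\end{equation}
For the same reason, the height of $s$ has cofinality $\mu$.

The next lemma is where we benefit from not preserving levels. A node can be sent as high as we like.

\begin{definition}
A \emph{request} for $(f,\phi)\in\qo_\tau$ is a pair $(x,y)\in(S_\tau\setminus\dom f)\times T$ such that:
\begin{enumerate}[label=(R\arabic*),nosep]
\item $b_x\cap\dom f$ is cofinal in $b_x$;
\item if $\alpha\in\dom\phi$ and $\alpha\ge\sigma(x)$, then $\alpha>x$ and $\phi(\alpha)>d_y$;
\item for $a\in\dom f$: $a<_{S_\tau}x$ if and only if $f(a)\le_Ty$, and $a>_{S_\tau}x$ implies $f(a)>_Ty$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{extension}
In $V[G_\tau]$, let $(f,\phi)\in\qo_\tau$, and let $(X,\Sigma)$ be a small closed pair containing $(\dom f,\dom\phi)$. Let $(x_j,y_j)$ be requests, with the $x_j$ distinct elements of $X$. Then there is $(f',\phi')\le(f,\phi)$ with domains $X$ and $\Sigma$ such that $f'(x_j)>_Ty_j$ for all $j$.
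\end{lemma}
\begin{proof}
We drop the index $\tau$. A density argument, adding a mark by Lemma~\ref{basic}(4) and then a leaf, gives the following.
\begin{quote}
$(*)$ Let $U\subseteq T|\beta$ be a small chain, and let $Y$ be a small set of nodes, none of which is $\le_T$ a member of $U$. Then for unboundedly many $d\in D^0$, the node $(\beta,d)$ is above $U$ and incomparable with every member of $Y$.
\end{quote}
If $\beta<\beta^*\in D^1$, such $d$ are unbounded in $\beta^*$. Indeed, reflect $(*)$ for $Y\cap T|\beta^*$ to a model witnessing $\beta^*\in E^1$, and note that each other member of $Y$ is above at most one node of width $\beta$.

Call the elements of $\dom f$ and $\dom\phi$ \emph{old}. The \emph{top} of an ordinal is the least old point above it, or $\kappa$ if there is none. A new node $x\in X$ is \emph{inner} if it is below an old node, and \emph{outer} otherwise. An inner node $x$ is \emph{attached} to the least old node $s$ above it. By \eqref{gap}, $\sigma(x)$ is then a new point, and both $x$ and $\sigma(x)$ have top $\sigma(s)$.

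\emph{New points and inner nodes.} We treat each top $\alpha^*$ separately. Suppose $\alpha^*<\kappa$, and let $M$ witness that $\beta^*=\phi(\alpha^*)\in E^{\alpha^*}$. Choose $\lambda<\beta^*$ above all the old values, positions of old images, and ordinals $d_{y_j}$ that are less than $\beta^*$.

Let $s_k$, $k\in K$, be the old nodes with $\sigma(s_k)=\alpha^*$, and let $t_k=f(s_k)$. By (T1) choose $v_k<_Tt_k$ with the following two properties. It is above each old image and each $y_j$ that lies in $b_{t_k}$. It is not below any old image or any $y_j$, except for those that are $\ge_Tt_k$.

Given any $\bar u\ge\bar v$ in $T^K$, go through the ordinals $\rho$ with top $\alpha^*$ in increasing order. If $\rho$ is a new point, choose $\phi'(\rho)\in D^\rho$. If $\rho$ is an inner node attached to $s_k$, then use $(*)$ to choose $f'(\rho)$ of width $\phi'(\sigma(\rho))$ and with position in $D^0$, above $u_k$ and above the earlier images attached to $s_k$. Take each value or position larger than $\lambda$, $\rho$, the positions of $\bar u$, and all earlier choices.

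This shows that the tuples lying above the images of some such assignment are dense above $\bar v$. The dense set belongs to $M[G]$. By Lemma~\ref{generic}(3) it contains a tuple below $\bar t$. So there is an assignment in $M[G]$, hence below $\beta^*$, which puts the nodes attached to $s_k$ on $b_{t_k}$ above $v_k$. For the top $\kappa$ there are no inner nodes, and we just choose large increasing values $\phi'(\rho)\in D^\rho$.

By the choice of the $v_k$, the map defined so far is an embedding. It satisfies (Q3) and (Q4), and it meets the requests with $x_j$ inner. Moreover, if one of its images $f'(a)$ is $\le_Ty_j$, then $a<_Sx_j$.

\emph{Outer nodes.} We treat these in increasing order, so that no node above the current node $x$ has an image yet. Let $U$ consist of the images of the predecessors of $x$, together with $y_j$ if $x=x_j$. By (R1) and (R3) this is a chain. By (R2) and the choice of the $\lambda$'s, it lies in $T|\phi'(\sigma(x))$. Let $Y$ consist of those earlier images and those $y_i$ that are not $\le_T$ a member of $U$.

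Choose $f'(x)$ of width $\phi'(\sigma(x))$ by $(*)$. Give it an unused position that is larger than $x$, and smaller than $\phi'(\alpha)$ for the least $\alpha\in\Sigma$ above $x$, if there is one. An earlier image lies below $f'(x)$ only if it is the image of a predecessor of $x$, and $f'(x)$ is below no earlier image and no $y_i$. So the recursion can continue.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{amalg}]
Assume the proposition, and hence both lemmas, below $\tau$. Fix $M$ and $p$, and let $\delta=\delta_M$. Throughout, $s^-$ and $t^\circ$ are computed in $p$. We shall add the contents of $p$ to a reduct in increasing order of position.

A \emph{$d$-state} is a candidate $r$ with $r=r|d$ that contains $p|d$, together with ordinals $\epsilon_\eta\le d$ for $\eta<\tau$, such that for every $\eta$:
\begin{enumerate}[label=(S\arabic*),nosep]
\item $\epsilon_\eta$ is the supremum of a possibly empty set of fixed points of $\phi^p_\eta$, and all arguments of $f^r_\eta\setminus f^p_\eta$ and $\phi^r_\eta\setminus\phi^p_\eta$ are less than $\epsilon_\eta$;
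\item $p$ and $r$ jointly force at $\eta$ that $r(\eta)\in\dot\qo_\eta$, and that $f^r_\eta(s^-)\ge_Tt^\circ$ whenever $(s,t)\in f^p_\eta$, $d_t\ge d$ and $\sigma(s^-)<\epsilon_\eta$.
\end{enumerate}
Put $Z=\{\eta:\epsilon_\eta>0\}$. By \eqref{fixed}, all arguments of $p(\eta)$ outside $p(\eta)|d$ are at least $\epsilon_\eta$.

We shall use the following observation twice. Let $(s,t)\in f^p_\eta$, with $\beta_t\le d\le d_t$ and $\epsilon_\eta\le\sigma(s^-)$. Let $(f,\phi)\in\qo_\eta$ extend $p(\eta)|d$, with all further nodes of $\dom f$ less than $\epsilon_\eta$. Then for $a\in\dom f$,
\begin{equation}\label{untouched}
a<_{S_\eta}s\iff f(a)\le_Tt^\circ .
\end{equation}
This is clear for $a\in\dom f^p_\eta$. Any other $a$ satisfies $a\le a'$ for some $a'<_{S_\eta}s$ in $\dom f^p_\eta$. Each side of \eqref{untouched} implies that $a$ and $a'$ are comparable, hence that $a\le_{S_\eta}a'$, and this implies both sides.

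\begin{claim}\label{reduct}
Let $r$ be a $d$-state and $\zeta\le\tau$. Let $N$ be $\zeta$-suitable with $\delta_N=d$ and $Z\cap\zeta\subseteq N$, and suppose $p$ is marked at $(\zeta,d)$. Then $p\uhr\zeta$ has a reduct in $N$ that contains $[r\uhr\zeta]_N$.
\end{claim}
\begin{proof}
Start with $k=[r\uhr\zeta]_N$ and enlarge it inside $N$, by recursion on $\eta\in N\cap\zeta$. At stage $\eta$, $k\uhr\eta$ is a reduct of $p\uhr\eta$ and $k(\eta)=r(\eta)$. By (S2) and Lemma~\ref{generic}(1), $k\uhr\eta$ forces $r(\eta)\in\dot\qo_\eta$.

Consider the exit pairs $(s,t)\in f^p_\eta$ from $d$. Those with $\sigma(s^-)<\epsilon_\eta$ are taken care of by (S2). For the others, it is jointly forced that $(s^-,t^\circ)$ is a request for $r(\eta)$. Indeed, by \eqref{gap} and (S1), no node of $\dom f^r_\eta$ is $\ge_{S_\eta}s^-$, and every point of $\dom\phi^r_\eta$ that is at least $\sigma(s^-)$ is at least $\sigma(s)$. This gives (R2), and together with \eqref{untouched} it gives (R3). The nodes $s^-$ are distinct by \eqref{gap}, and they have names in $N$ by \eqref{name}.

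By Lemmas~\ref{extension} and~\ref{generic}(1), $k\uhr\eta$ forces that some extension of $r(\eta)$ meets these requests. Extend $k\uhr\eta$ in $N$ to decide one, and make it the new $k(\eta)$. Only a small set of stages changes $k$, so $k$ stays in $N$.
\end{proof}

Apply the claim with $\zeta=\tau$ and $N=M$ to the state $p|\delta$, with all $\epsilon_\eta=0$. This shows that $p$ has a reduct.

Now let $w$ be any reduct. Then $w\cup p|\delta$ is a $\delta$-state, with $\epsilon_\eta=\delta$ on $M\cap\tau$ and $\epsilon_\eta=0$ elsewhere. We extend it to an increasing sequence of $d$-states for $d\ge\delta$, which also satisfy:
\begin{enumerate}[label=(S3),nosep]
\item if $\zeta\in Z$, and $N\ni\zeta$ is suitable with $\delta_N\ge d$, then $Z\cap\zeta\subseteq N$.
\end{enumerate}
This holds at the start. The state will change only at the small set of $d$ that are positions or values occurring in $p$. At limit stages we take unions and suprema. To pass from $d$ to $d+1$ we distinguish two cases.

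\medskip\noindent\textbf{Case 1: no $f^p_\zeta$ with $\zeta\in Z$ has an image of position $d$.} Add to $r$ everything in $p|(d+1)$. Each new node of $p_T$ is placed above exactly the nodes that are $\le$ one of its predecessors in $p_T$. For $\eta\notin Z$ the new $r(\eta)$ is a cut of $p(\eta)$. For $\eta\in Z$ we have added at most one pair $(\alpha,d)$ to $\phi^r_\eta$. Since $\alpha\ge\epsilon_\eta$, all nodes $\ge\alpha$ come from $p$, and $\alpha$ exceeds all the other points. So (Q1)--(Q4) persist.

\medskip\noindent\textbf{Case 2: $(s,t)\in f^p_\zeta$, $\zeta\in Z$ and $d_t=d$.} Let $N$ witness $d\in E^0_\zeta$. As $p$ is prepared, $d$ is a fixed point of $\phi^p_\eta$ for all $\eta\in N\cap\zeta$. So no such coordinate has an image of position $d$. By (S3) and (Q3), $\zeta$ and $(s,t)$ are therefore unique. Let $k\in N$ be given by Claim~\ref{reduct}. It is compatible with $p\uhr\zeta$, by induction.

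Work below a common extension of $k$ and $p\uhr\zeta$. Let $(X,\Sigma)$ be the closed pair generated by the domains of $r(\zeta)$ and the node $s$. The domains of $p(\zeta)|d$ together with $s$ form a closed pair, and this pair stays closed if we add all nodes and points less than $\epsilon_\zeta$. For the latter, note that if $\alpha<\gamma\le y$ and $\gamma$ is a fixed point, then $e(y,\alpha)$ is less than $\gamma$ or equal to $e(y,\gamma)$. Hence everything in $(X,\Sigma)$ that does not come from $p$ is less than $\epsilon_\zeta\le s$, and $s$ is maximal in $X$.

By Lemma~\ref{extension} there is $q'=(f',\phi')\le r(\zeta)$ with domains $X\setminus\{s\}$ and $\Sigma$. By \eqref{fixed}, $q'=q'|d$. Choose a prepared common extension $k^*$ of $k$ and $p\uhr\zeta$ that decides $q'$ and $B=X\cap b_s$, and has $\rng f'\subseteq k^*_T$. Let $k'\le k$ be a reduct of $k^*$ in $N$. The facts just established about $q'$, $B$ and $s$ are either ground model facts, namely membership in the sets $E^\alpha_\zeta$, or statements with parameters in $N$. So $k'$ forces them, by Lemma~\ref{generic}(1).

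To get the new state, enlarge $r$ by $k'$, put $q'$ at the coordinate $\zeta$, and set $\epsilon_\eta=d$ for $\eta\in N\cap\zeta$. Then add everything in $p|(d+1)$ as in Case 1, except that $t$ is placed above $f'[B]$ as well as above $t^\circ$.

We check that this is legitimate. If $\sigma(s^-)<\epsilon_\zeta$, then $s^-\in B$ and $t^\circ\le_Tf'(s^-)$ by (S2). Otherwise \eqref{untouched} applies to $q'$. In both cases $f'[B]\cup\{t^\circ\}$ is a chain, and the only images under $f'$ in its downward closure are those of $B$. The chain lies in $T|\beta_t$ by (Q4). As $p_T$ is tidy, its only nodes in the downward closure are those $\le t^\circ$, so the new order extends that of $p|(d+1)$.

It follows that $q'$, with $(s,t)$ added, is jointly forced to be in $\qo_\zeta$. A pair $(\alpha,d)$, at this or any other coordinate, is handled as in Case 1. At $\eta\in N\cap\zeta$, (S2) holds because $k'$ is a reduct of $p\uhr\zeta$.

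It remains to check (S3). The new set is $Z'=Z\cup\psi_\zeta[d]$. Let $\zeta'\in Z'$, and let $N'\ni\zeta'$ be suitable with $\delta_{N'}>d$. If $\zeta'\ge\zeta$, then $\zeta'\in Z$, so $Z\cap\zeta'\subseteq N'$ and $\zeta\in N'$; hence also $\psi_\zeta[d]\subseteq N'$. If $\zeta'<\zeta$, then $\zeta'\in N$ and $Z'\cap\zeta'\subseteq N\cap\zeta'=\psi_{\zeta'}[d]\subseteq N'$.

\medskip
Once $d$ is beyond everything in $p$, the candidate $r$ contains both $p$ and $w$. By (S2) and induction on $\eta$, each $r\uhr\eta$ is a condition. So $r$ is a common extension of $p$ and $w$.
\end{proof}

\begin{corollary}\label{preserve}
The poset $\po$ preserves all cofinalities, each $f_\zeta$ is an embedding of $S_\zeta$ into $T$, and $A$ has no cofinal branch in $V^{\po}$.
\end{corollary}
\begin{proof}
The first two assertions follow from Lemmas~\ref{basic}, \ref{generic}(3) and~\ref{extension}. Suppose a condition in $\po_\tau$ forces that $\dot c$ is a cofinal branch of $A$. Take a $\tau$-suitable $M$ containing the condition and $\dot c$. Take a prepared marked extension $p$ that puts some fixed $a\ge\delta_M$ into $\dot c$. Then $p$ decides $\dot c\cap\delta_M$, and so does any reduct of $p$. By elementarity the reduct decides all of $\dot c$, so $A$ has a cofinal branch in $V$, a contradiction.
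\end{proof}

\section{No new branches}\label{branches}

Fix $\tau<\kappa^+$ such that $\xi+\kappa<\tau$ for all $\xi<\tau$. Fix also a generic $G_\tau$, and a $\tau$-suitable $M$ with $\delta=\delta_M\in D_\tau$. In this section the letters $\xi,\eta,\zeta$ range over $M\cap(\tau+1)$. Let $M_\zeta$ be the transitive collapse of $M[G_\zeta]$; it belongs to $V[G_\zeta\cap M]$. Put
\[
F_\zeta=\{t:\beta_t=\delta\text{ and }d_t\in D^0_\zeta\}.
\]
If $\delta<d\in D^0_\zeta$ and $\eta<\zeta$, then any witness to $d\in E^0_\zeta$ contains $\eta$. So $d\in D^0_\eta$, and $d$ is a fixed point of $\phi_\eta$. Hence the sets $F_\zeta$ decrease, and $F_\zeta$ is disjoint from $\rng f_\eta$ for $\eta<\zeta$.

By Lemma~\ref{generic}(3), each small set $\bar t\subseteq F_\zeta$, enumerated by some $L\in[\mu]^{<\mu}$, gives a generic extension $M_\zeta[\bar t]$. The tuple $\bar t$ is itself a condition in $T^L$. Therefore:
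\begin{equation}\label{open}
\text{an open set $O\subseteq T^L$ in $M[G_\zeta]$ that contains $\bar t$ contains some $\bar u<_T\bar t$.}
\end{equation}
Indeed, some $\bar u<_T\bar t$ is in $O$ or has no extension in $O$, and the second alternative is impossible.

\begin{definition}
An \emph{$M$-branch} of a normal forest is a downward closed chain that is a cofinal subset of $\delta$. We identify it with its characteristic function on $\delta$. A small set $\bar t\subseteq F_\zeta$ \emph{$\zeta$-computes} $z$ if $z\in M_\zeta[\bar t]$. If $z$ is $\zeta$-computed by some set, then a node is \emph{$\zeta$-essential} for $z$ if it belongs to every set that $\zeta$-computes $z$.
\end{definition}

By mutual genericity, if two sets $\zeta$-compute $z$, then so does their intersection.

\subsection*{Lowering the stage of a computation}

Let $\xi\le\zeta$, and let $\bar t^L=\la t_j:j\in L\ra$ enumerate a small subset of $F_\zeta$. Let $\dot z\in M$ be a $\po_\zeta*T^L$-name for a function from $\kappa$ to $2$, and let $\dot z_0$ be a $\po_\xi$-name with value $z$. Let $p\in G_\zeta$ be prepared, contain the nodes $t_j$, and be marked at $(\zeta,\delta)$ and at each $(\zeta,d_{t_j})$. Assume that
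\[
(p,\bar t^L)\Vdash\dot z\uhr\delta=\dot z_0 .
\]
If $z\in V[G_\xi]$ is $\zeta$-computed by $\bar t^L$, then such $\dot z$, $\dot z_0$ and $p$ exist.

Let $(s_j,t_j)$, $j\in I$, list the exit pairs of $p$ from $\delta$ at coordinates $\eta_j\in M\cap[\xi,\zeta)$, where $I\subseteq\mu\setminus L$. The nodes of $\bar t=\la t_j:j\in I\cup L\ra$ are distinct and have positions in $D^0_\xi$. Let $\dot x_j\in M$ name $s_j^-$, as in \eqref{name}.

Work in $V[G_\xi]$. For $\bar y\in T^{I\cup L}$, let $\chi(\bar y)$ be the following statement about the generic filter for $\po_\zeta/G_\xi$: one of its conditions contains $[p]_M$, and $f_{\eta_j}(\dot x_j)\ge_Ty_j$ for all $j\in I$. Let $\Phi(\bar y)$ be the set of pairs $(x,\ell)$ such that, in $(\po_\zeta/G_\xi)\times T^L$,
\[
(1,\bar y^L)\Vdash\text{``if $\chi(\bar y)$, then $\dot z(x)=\ell$''}.
\]
The map $\Phi$ is increasing and belongs to $M[G_\xi]$.

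\begin{lemma}\label{structure}
$z=\bigcup_{\bar y<_T\bar t}\Phi(\bar y)\uhr\delta$.
\end{lemma}
\begin{proof}
First we show that $\chi(\bar y)$ is consistent for each $\bar y<_T\bar t$, so that the union is a function. Otherwise, some prepared $k\le p\uhr\xi$, with $\bar y<\bar t$ in $k_T$, forces that it is not. Let $w$ be a reduct of $k\cup p$. By Lemma~\ref{generic}(1), $w$ forces $\chi(\bar y)$. But $w\uhr\xi$ is compatible with $k$, a contradiction.

Next suppose that a prepared $k\le p\uhr\xi$ forces both that $\dot z_0(x)=\ell$ and that $(x,\ell)$ is not in the union. Let $\bar y=\bar t^\circ$, computed in $k_T$, and let $w_0$ be a reduct of $k$. By Lemma~\ref{generic}(1), $w_0$ forces $(x,\ell)\notin\Phi(\bar y)$. So there are $w\in\po_\zeta\cap M$ and $\bar u\in M$ such that $w\uhr\xi\le w_0$, $\bar u\ge\bar y^L$ in $w_T$, $w\Vdash\chi(\bar y)$, and $(w,\bar u)\Vdash\dot z(x)\ne\ell$.

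Extending $w$ in $M$, we may assume that it contains $[p]_M$, and that $w\uhr\eta_j\Vdash f^w_{\eta_j}(\dot x_j)\ge_Ty_j$ for $j\in I$. Then $w$ is a reduct of $k\cup p$. By Lemma~\ref{generic}(2), the two have a common extension $r$ forcing $\bar u<_T\bar t^L$. Now $(r,\bar t^L)$ forces both $\dot z(x)\ne\ell$ and $\dot z(x)=\dot z_0(x)=\ell$, which is absurd.
\end{proof}

\begin{corollary}\label{lower}
Let $\xi\le\zeta$, and let $z\in V[G_\xi]$ be an $M$-branch of a normal forest in $M[G_\xi]$. If $\bar t^L$ $\zeta$-computes $z$, then $z$ is $\xi$-computed by a set consisting of $\bar t^L$ and of nodes $f_\eta(s)$ with $\eta\in M\cap[\xi,\zeta)$ and $\sigma(s)=\delta$.
\end{corollary}
\begin{proof}
By Lemma~\ref{structure}, $z\in M_\xi[\bar t']{}[\bar t'']$, where $\bar t'$ lists the nodes of $\bar t$ of width $\delta$ and $\bar t''$ lists the others. Apply \eqref{open} to the set of conditions that decide all values of a name for a function on $\mu$. This shows that $M_\xi[\bar t']$ has no new $\mu$-sequences of ordinals, so $\delta$ is regular in it. The forcing that adds $\bar t''$ has size at most $\mu$ there. Hence a single condition in its generic filter puts unboundedly many nodes into $z$, and $z\in M_\xi[\bar t']$.
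\end{proof}

\subsection*{Branches with no essential node}

\begin{lemma}\label{killer}
Let $\xi<\tau$, and let $z$ be an $M$-branch of a normal forest $S\in M[G_\xi]$. If $z$ is $\xi$-computed and has no $\xi$-essential node, then $S$ has a cofinal branch in $V[G_{\xi+\kappa}]$.
\end{lemma}
\begin{proof}
Let $\bar t=\la t_j:j<\nu\ra$ $\xi$-compute $z$, by way of a $T^\nu$-name $\dot z\in M[G_\xi]$. After removing any finitely many nodes, $\bar t$ still computes $z$. If $\nu$ is finite, then $z\in M_\xi$, and we are done by elementarity. So assume that $\nu$ is infinite, and hence $\mu>\omega$.

The filter below $\bar t$ is ${<}\mu$-directed. So some $\bar u<_T\bar t$ forces that $\dot z$ is a cofinal branch of $S$, and that for each finite $F\subseteq\nu$ it equals a name not involving the coordinates in $F$. For $\bar y\ge\bar u$ put $\Theta(\bar y)=\{x:\bar y\Vdash x\in\dot z\}$. This is a chain, and for $\bar y,\bar y'\ge\bar u$,
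\begin{equation}\label{finite}
y_j\le_Ty'_j\text{ for all but finitely many }j\quad\Rightarrow\quad\Theta(\bar y)\subseteq\Theta(\bar y').
\end{equation}

Every condition is empty at some coordinate between $\xi$ and $\xi+\kappa$ that is not a multiple of $\kappa$. The forest at such a coordinate is $A$, and the pairs $(o_j,u_j)$ are requests for the empty condition. By Lemma~\ref{extension}, genericity and elementarity, there is such a coordinate $\eta\in M$ with $f_\eta(o_j)>_Tu_j$ for all $j<\nu$. Put
\[
c=\bigcup_{\alpha<\kappa}\Theta\bigl(\la f_\eta(a^j_\alpha):j<\nu\ra\bigr)\ \in M[G_{\eta+1}].
\]
By \eqref{finite} this is an increasing union, so $c$ is a chain. It remains to see that $c$ is unbounded.

The set $F$ of $j<\nu$ with $\sigma(e(a^j_\delta,\delta))<\delta$ is finite. Otherwise countably many of these ordinals have a common bound $\gamma<\delta$. Take $\alpha<\delta$ with $a^j_\alpha>\gamma$ for all $j$. Then $a^j_\alpha<_Aa^j_\delta$ fails for infinitely many $j$, a contradiction.

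For $j\notin F$, let $t'_j=f_\eta(e(a^j_\delta,\delta))$. These are distinct nodes of $F_\eta\subseteq F_\xi$, and $u_j<_Tt'_j$. So they are generic over $M_\xi$. Hence for each $\gamma<\delta$ there is $\bar y\ge\bar u$ such that $\Theta(\bar y)\not\subseteq\gamma$ and $y_j<_Tt'_j$ for $j\notin F$. By \eqref{finite}, $\Theta(\bar y)\subseteq c$. So $c$ has no bound below $\delta$, and by elementarity it is unbounded in $\kappa$.
\end{proof}

\subsection*{Branches with an essential node}

\begin{lemma}\label{essential}
Let $\zeta<\tau$, and let $z\in V[G_\zeta]$ be an $M$-branch of a normal forest in $M[G_\zeta]$. Suppose that $\bar t^L$ $(\zeta+1)$-computes $z$, and that $f_\zeta(s)$ is $\zeta$-essential for $z$. Then $\bar t^L$ $(\zeta+1)$-computes $b_s$.
\end{lemma}
\begin{proof}
Write $S$, $\qo$, $f$ for $S_\zeta$, $\qo_\zeta$, $f_\zeta$, and let $H$ be the generic filter on $\qo$. Take a $\qo\times T^L$-name $\dot z\in M[G_\zeta]$ and $q\in H$ such that $(q,\bar t^L)\Vdash\dot z\uhr\delta=z$. We may assume that $\delta$ and the positions of $\bar t^L$ are fixed points of $\phi^q$, and that $s\in\dom f^q$. Let $(s_j,t_j)$, $j\in I$, be the exit pairs of $q$ from $\delta$, with $s=s_i$.

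Call $j\in I\cup L$ \emph{high} if $\beta_{t_j}=\delta$, and \emph{low} otherwise. Let $\mathbb T=\prod_{j\in I\cup L}T_j$, where $T_j=T$ for high $j$ and $T_j=T|\beta_{t_j}$ for low $j$. For $w\in\qo$, $\bar x\in S^I$ and $\bar y\in\mathbb T$, let $\Phi_{w,\bar x}(\bar y)$ be the set of $(x,\ell)$ such that
\[
(w',\bar y^L)\Vdash\dot z(x)=\ell\quad\text{for all $w'\le w$ with $f^{w'}(x_j)\ge_Ty_j$ for all $j\in I$.}
\]
A \emph{copy} consists of an ordinal $\gamma$, a condition $q'\in H$ with fixed point $\gamma$, a list $(s'_j,t'_j)$, $j\in I$, of its exit pairs from $\gamma$, and further nodes $t'_j$, $j\in L$, such that:
\begin{enumerate}[label=(C\arabic*),nosep]
\item $q'|\gamma=q|\delta$, and $(s'_j)^-$ computed in $q'$ equals $s_j^-$ computed in $q$.
\item $\beta_{t'_j}=\gamma$ for high $j$, and $\beta_{t'_j}=\beta_{t_j}$ for low $j$. The height of each $s'_j$ has cofinality $\mu$.
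\item Let $q^+\in H$ have the form $q'\cup w$, where $w=q^+|\gamma$, and let $x_j=(s'_j)^-$ computed in $q^+$. Then there is $\bar v<_T\bar t'$ such that for every $x<\kappa$, the set of $\bar y\in\mathbb T$ with $x\in\dom\Phi_{w,\bar x}(\bar y)$ is dense above $\bar v$.
\end{enumerate}
The set of copies belongs to $M[G_{\zeta+1}]$. The original data $\delta,q,\bar s,\bar t$ form a copy. To see (C3), apply Lemma~\ref{structure} to the stages $\zeta<\zeta+1$ and to a condition whose last coordinate is $q^+$. It shows that $\bigcup_{\bar y<_T\bar t}\Phi_{w,\bar x}(\bar y)$ is defined on all of $\delta$. As $\bar t$ is generic over $M_\zeta$, some $\bar v<_T\bar t$ forces this, and (C3) follows by elementarity.

\begin{claim}\label{copy}
If a copy belongs to $M$ and $t'_j<_Tt_j$ for all $j\in L$, then $s'_i<_Ss_i$.
\end{claim}
\begin{proof}
Let $J=\{j\in I:s'_j\not<_Ss_j\}$. If $j\in I\setminus J$, then $\sigma(s_j)>\gamma$, so $j$ is high by (C2). We show that $z$ is $\zeta$-computed by $\la t_j:j\in(I\cup L)\setminus J\ra$. Since $t_i$ is essential, this gives $i\notin J$.

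Take $q''\in H$ extending $q$ and $q'$, and put $w=q''|\gamma$. Consider
\[
q^+=w\cup q',\qquad
\hat q=w\cup q\cup\{(e,f(e)):e=e(s_j,\gamma)\text{ for some $j\in I$, and }\sigma(e)<\gamma\}.
\]
Both are subsets of $q''$. Both have closed domains, because for $\alpha<\gamma\le y$ the node $e(y,\alpha)$ is either less than $\gamma$, or equal to $e(y,\gamma)$ with $\sigma(e(y,\gamma))<\gamma$. So both are conditions in $H$. The condition $\hat q$ has no points in $[\gamma,\delta)$.

Let $\bar x$ and $\bar v$ be given by (C3) for $q^+$. Then $s_j^-\le_Sx_j<_Ss'_j$. The nodes $s_j^-$ are pairwise incomparable by \eqref{gap}, so the $x_j$ are distinct. Raising $\bar v$, we may assume that $v_j\ge_Tf(x_j)$ for $j\in I$. Note that $v_j<_Tt_j$ for all $j\notin J$.

Call $\bar y\in\mathbb T\cap M$ \emph{admissible} if $\bar y\ge\bar v$ and $y_j<_Tt_j$ for all $j\notin J$. We check that for admissible $\bar y$, each $(x_j,y_j)$, $j\in I$, is a request for $\hat q$. Clause (R1) holds because $w\subseteq\hat q$. For (R2), let $\alpha\ge\sigma(x_j)$ be a point of $\hat q$. Either $\alpha\ge\delta$, or else $\sigma(s'_j)\le\alpha<\gamma$ by \eqref{gap}, in which case $j$ is low. In both cases $\alpha>x_j$ and the value at $\alpha$ exceeds $d_{y_j}$.

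Now suppose that $a\in\dom f^{\hat q}$ and $a\ge_Sx_j$. By \eqref{gap} for $q''$, we have $a\ge_Ss'_j$, so $a$ does not come from $w$. Thus $a\ge_Se(s_k,\gamma)$ for some $k$, and it follows that $s'_j=e(s_k,\gamma)<_Ss_k$. Since $s_j^-\le_Ss'_j$, we get $k=j$. So $j\notin J$ and $\sigma(e(s_j,\gamma))=\gamma$. Therefore $a$ comes from $q$, and $f(a)\ge_Tt_j>_Ty_j$. This shows that $x_j\notin\dom f^{\hat q}$, and proves the second half of (R3). The first half follows, because $f(x_j)\le_Ty_j$ and $f$ is an embedding.

By Lemma~\ref{extension} there is $w'\le\hat q$ that meets these requests. The condition $(w',\bar t^L)$ forces both $\Phi_{w,\bar x}(\bar y)\subseteq\dot z$ and $\dot z\uhr\delta=z$. Hence $\Phi_{w,\bar x}(\bar y)\uhr\delta\subseteq z$ for every admissible $\bar y$. By (C3) and the genericity of $\la t_j:j\notin J\ra$ over $M_\zeta$, every $x<\delta$ is in the domain of $\Phi_{w,\bar x}(\bar y)$ for some admissible $\bar y$. So $z$ is the union of these functions. As $w,\bar x,\bar v,J\in M$, the union belongs to $M_\zeta[\la t_j:j\notin J\ra]$.
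\end{proof}

Fix $\gamma_0<\delta$. Consider the set of $\bar u\in T^L$ that are $\ge\la t'_j:j\in L\ra$ for some copy with $\gamma>\gamma_0$. It is open, belongs to $M[G_{\zeta+1}]$, and contains $\bar t^L$. By \eqref{open} and elementarity, some copy with $\gamma>\gamma_0$ satisfies the hypothesis of the claim. So $b_s$ is the union of the sets $b_{s'_i}$ over all copies that satisfy this hypothesis. This is a definition of $b_s$ in $M_{\zeta+1}[\bar t^L]$.
\end{proof}

\begin{theorem}\label{nobranch}
The forest $T$ has no cofinal branch in $V^{\po}$.
\end{theorem}
\begin{proof}
Suppose that $b$ is one. By the chain condition and Lemma~\ref{basic}(4), we may choose $\tau$ and $M$ as above with $b\in M[G_\tau]$. Call $(\eta,s)$ \emph{bad} if $\eta\in M\cap\tau$, $s\in S_\eta$, $\sigma(s)=\delta$, and there is $\zeta\ge\eta$ in $M\cap(\tau+1)$ such that
\begin{quote}
$b_s$ is $\zeta$-computed, and no node of position less than $d_{f_\eta(s)}$ is $\zeta$-essential for $b_s$.
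\end{quote}

\emph{There is a bad pair.} Let $t$ be the least node of $b$ outside $T|\delta$. By elementarity and (T2), $\beta_t=\delta$. The branch $b_t$ belongs to $M_\tau$, so it is not generic over $M_\tau$ for the atomless poset $T|\delta$. By Lemma~\ref{generic}(3), $t=f_\eta(s)$ for some $\eta\in M\cap\tau$ and some $s$. Then $\sigma(s)=\delta$, and $b_s=\{x<\delta:f_\eta(x)\in b\}\in M_\tau$. So $(\eta,s)$ is bad, with $\zeta=\tau$.

Choose a bad pair $(\eta,s)$, with witness $\zeta$, for which $d=d_{f_\eta(s)}$ is least. Put $z=b_s$. If $S_\eta$ was supplied by the book-keeping, define $\xi$ by $\eta=\xi+\kappa$. Otherwise $S_\eta=A$, and we put $\xi=\eta$. In both cases $S_\eta\in M[G_\xi]$, and $S_\eta$ has no cofinal branch in $V[G_{\xi+\kappa}]$. This holds by the definition of $S_\eta$ in the first case, and by Corollary~\ref{preserve} in the second. By Corollary~\ref{lower}, $z$ is $\xi'$-computed for every $\xi'\in M\cap[\xi,\zeta]$. By Lemma~\ref{killer}, it has a $\xi$-essential node.

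\emph{Every $\xi$-essential node has position less than $d$.} Let $N$ witness $d\in E^0_\eta$. Then $N$ is $\xi$-suitable, $d\in D_\xi$, and $S_\eta\in N[G_\xi]$. As $s<d$, we have $z\in V[G_\xi\cap N]$. Also $\po_\xi\cap M\subseteq N$, since $M\cap\xi\subseteq N$, and so $M_\xi\in V[G_\xi\cap N]$.

Split a set that $\xi$-computes $z$ into the nodes $\bar t'$ of position less than $d$ and the remaining nodes $\bar t''$. The model $V[G_\xi\cap N]$ contains both $z$ and $M_\xi[\bar t']$. By Lemma~\ref{generic}(3), $\bar t''$ is generic over it. So some condition below $\bar t''$ decides all of $z$, and $z\in M_\xi[\bar t']$.

\emph{There is a smaller bad pair.} Among the nodes that are $\xi'$-essential for $z$ for some $\xi'\in M\cap[\xi,\zeta]$, let $t$ have the least position, and fix such a $\xi'$. Then $d_t<d$, so $t$ is not $\zeta$-essential. Apply Corollary~\ref{lower} to a set that $\zeta$-computes $z$ and omits $t$. It gives $t=f_{\eta'}(s')$, with $\eta'\in M\cap[\xi',\zeta)$ and $\sigma(s')=\delta$.

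The node $t$ is $\eta'$-essential for $z$. Indeed, $t\in F_{\eta'}$ is not in the range of any earlier embedding with index in $M$. So if $t$ could be omitted at $\eta'$, Corollary~\ref{lower} would allow it to be omitted at $\xi'$.

By Lemma~\ref{essential}, every set that $(\eta'+1)$-computes $z$ also $(\eta'+1)$-computes $b_{s'}$. So each node that is $(\eta'+1)$-essential for $b_{s'}$ is $(\eta'+1)$-essential for $z$, and therefore has position at least $d_t$. Thus $(\eta',s')$ is bad. This contradicts the minimality of $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Force with the poset of Lemma~\ref{ground}, and then with $\po$. Cofinalities are preserved and no small sequences are added. Let $S$ be a wide $\kappa$-Aronszajn tree in the extension. By Lemma~\ref{normal} it embeds into a normal forest $S'$ with no cofinal branch. By the chain condition, $S'$ has a $\po_\xi$-name of the form $\Psi(\xi)$, where $\xi$ is a multiple of $\kappa$. Then $S_{\xi+\kappa}=S'$, so $S$ embeds into $T$.

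By Theorem~\ref{nobranch}, $T$ with a root added is a maximal wide $\kappa$-Aronszajn tree. Counting names gives $2^\mu\le\kappa^+$, and Kurepa's theorem gives $2^\mu>\kappa$.
\end{proof}

\section{Other cardinals}\label{other}

Theorem~\ref{range} is an application of the club guessing invariants of Kojman and Shelah \cite{KS1}. We use the following theorem of Shelah, as stated in \cite{KS2}. Let $\theta$ and $\kappa$ be regular, with $\theta^+<\kappa$. Then there are increasing sequences $\la c^\delta_i:i<\theta\ra$, for $\delta$ in a subset of $\kappa$, such that every club of $\kappa$ contains one of them. Moreover, for each $\alpha<\kappa$ there are fewer than $\kappa$ sequences $c^\delta\uhr(i+1)$ with $c^\delta_{i+1}=\alpha$.

\begin{proof}[Proof of Theorem~\ref{range}]
Assume that $T$ has universe $\kappa$ and that $u<_Tt$ implies $u<t$. Let $\theta$ be regular with $\theta^+<\kappa$, fix sequences as above, and let $J=\{j+2:j<\theta\}$.

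Below we twice define sequences $s_\delta$ of a length less than $\kappa$. The tree $S$ of their initial segments extends to a wide $\kappa$-Aronszajn tree by attaching chains at the root. Given an embedding $f:S\to T$, take a continuous chain $\la M_\gamma:\gamma<\kappa\ra$ of elementary submodels of size less than $\kappa$ containing all the data. Then choose $\delta$ so that each $c_i=c^\delta_i$ satisfies $M_{c_i}\cap\kappa=c_i$. For $i\in J$ we have $c^\delta\uhr i\in M_{c_i}$. Also $x\in M_{c_i}$ if and only if $f(x)<c_i$, for all $x\in S$ and $i<\theta$.

\emph{First, $2^\theta\le\kappa$.} Suppose not. Let $\lambda\le\theta$ be least with $2^\lambda\ge\kappa$, so that $2^{<\lambda}<\kappa$. Fix distinct $r_\alpha\in{}^\lambda2$ for $\alpha<\kappa$. Choose an unbounded $X\subseteq J$ different from all the $\kappa$ many sets
\[
X(t,\delta)=\{i\in J:\text{some }u\le_Tt\text{ lies in }[c^\delta_i,c^\delta_{i+1})\}.
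\]
Let $s_\delta$ be the concatenation of the $r_{c^\delta_i}$, $i\in X$. With $f$ and $\delta$ as above, we show that $X=X(f(s_\delta),\delta)$, which is a contradiction.

Let $i\in J$, let $i^*=\min(X\setminus i)$, and let $x$ be the initial segment of $s_\delta$ that ends with the block $r_{c_{i^*}}$. All proper initial segments of $x$ are in $M_{c_i}$, while $x\in M_{c_{i^*+1}}\setminus M_{c_{i^*}}$. If $i\in X$, then $f(x)\in[c_i,c_{i+1})$. If $i\notin X$, then a node $u\le_Tf(s_\delta)$ in this interval would lie strictly between $f[b_x]$ and $f(x)$. We would then have $x=\bigcup\{y:f(y)<_Tu\}\in M_{c_{i+1}}$, which is false.

By Kurepa's theorem, $2^{<\kappa}>\kappa$. So $\kappa$ is not a limit cardinal, say $\kappa=\mu^+$. If $\mu$ is singular, we get $2^{<\mu}\le\kappa<2^\mu$. With $\theta=\cf(\mu)$, this gives $\mu^\theta>\kappa\ge2^\theta$. Hence $2^\theta<\mu$, and the Singular Cardinal Hypothesis fails at $\mu$.

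\emph{Level-preserving embeddings.} Keep $\theta=\cf(\mu)$. For $g:J\to\mu$ and $i\in J$, put $l^g_i=\sum_{j\in J\cap i}(1+g(j))$. The sequence $\la l^g_i:i\in J\ra$ determines $g$. As $\mu^\theta>\kappa$, we can choose $g$ so that there are no $t$ and $\delta$ for which, for all $i\in J$, the least $u\le_Tt$ with $u\ge c^\delta_i$ has height $l^g_i+1$.

Let $s_\delta$ be the concatenation, over $i\in J$, of the blocks consisting of $c^\delta_i$ followed by $g(i)$ zeros. With $f$ and $\delta$ as above, the shortest initial segment of $s_\delta$ outside $M_{c_i}$ has length $l^g_i+1$. If $f$ preserved levels, then $t=f(s_\delta)$ would contradict the choice of $g$.
\end{proof}

\section{Open problems}

\begin{enumerate}
\item Can the embeddings in Theorem~\ref{main} be made level-preserving without large cardinals? For $\mu=\omega$, this is what remains of the conjecture in \cite{Kiv}.
\item Can there be a maximal wide $\mu^+$-Aronszajn tree when $\mu$ is singular and the Singular Cardinal Hypothesis fails at $\mu$?
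\item The questions of \cite{BKMV} about narrow trees, and about $\aleph_2$ and $\aleph_3$ simultaneously, are not settled here. By the proof of Theorem~\ref{range}, the second would require $2^{\aleph_0}\le\aleph_2$ and $2^{\aleph_1}=\aleph_3<2^{\aleph_2}$.
\end{enumerate}

\end{document}
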